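# A one-page proof of the tropical Jacobi identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Niv proved a tropical analogue of Jacobi's theorem on the minors of an inverse matrix. We give a short, self-contained proof. A determinant times one of its minors expands without cancellation, so a classical quadratic relation between minors transfers to semirings. The Jacobi identity then follows by expanding along a row. The proof uses no order, no normal form and no path combinatorics. It gives the identity over every commutative semiring with a symmetry and, in adjugate form, for singular matrices as well.

## 1. Introduction

### Notation

Let $S$ be a commutative semiring with an element $\varepsilon$ such that $\varepsilon^2=1$. This is the same as a commutative *semiring with a symmetry* $\ominus$ in the sense of [AGG, AGN], via $\varepsilon=\ominus1$ and $\ominus a=\varepsilon a$. Write
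$$a\succeq b\quad\text{if}\quad a=b+(1+\varepsilon)c\ \text{ for some }c\in S.$$
This is the *surpassing* relation, denoted $\succeq^\circ$ in [AGN]. It is reflexive and transitive. Such relations can be added together, and multiplied by any element of $S$.

For a ring with $\varepsilon=-1$, the relation is equality. For the max-plus semiring it is the usual order. For the supertropical semiring, where $\varepsilon=1$, it is ghost surpassing. The main signed example is the symmetrized max-plus semiring.

Let $A=(a_{ij})\in S^{n\times n}$. For $I,J\subseteq[n]$ of equal size, $A[I,J]$ is the submatrix with rows $I$ and columns $J$, and
$$\det A[I,J]=\sum_{\sigma:I\to J\text{ bijective}}\varepsilon^{\operatorname{inv}(\sigma)}\prod_{i\in I}a_{i\sigma(i)},$$
where $\operatorname{inv}$ counts inversions. The empty determinant is $1$. Expansion along the first row is an exact equality over $S$, since it only regroups terms. For the same reason, a determinant is unchanged by transposition, or by reversing the order of both the rows and the columns.

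The compound matrix $A^{\wedge k}$ has entries $A^{\wedge k}_{I,J}=\det A[I,J]$, indexed by the $k$-subsets of $[n]$ in lexicographic order. We denote the minor obtained by *deleting* rows $P$ and columns $Q$ by
$$\Delta(P,Q)=\det A[P^c,Q^c],$$
and we omit braces around singletons. Put
$$d=\det A,\qquad C_{ij}=\Delta(i,j),\qquad (\operatorname{adj}A)_{ij}=\varepsilon^{i+j}\Delta(j,i),\qquad D=\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^n).$$
The matrix $A$ is *nonsingular* if $d$ is invertible. Its *quasi-inverse* is then $A^\nabla=d^{-1}\operatorname{adj}A$.

### Known results

The main theorem of Akian, Gaubert and Niv is the following.

**Tropical Jacobi identity** [AGN, Theorem 3.2]. *Let $A$ be nonsingular, let $0\le k\le n$, and let $I,J$ be $k$-subsets of $[n]$. Put $\pi(I)=\{\{i\}^c:i\in I^c\}$. Then*
$$d\,\bigl(DA^\nabla D\bigr)^{\wedge (n-k)}_{J^c,I^c}\;=\;d\,\bigl(d^{-1}A^{\wedge (n-1)}\bigr)^{\wedge (n-k)}_{\pi(I),\pi(J)}\;\succeq\;A^{\wedge k}_{I,J}.\tag{J}$$

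They prove it when $S$ is naturally ordered, has a modulus onto a totally ordered idempotent semifield, and satisfies three further axioms. Their proof treats monomial matrices first and then reduces to "definite" matrices. It expands the cofactors into signed elementary paths, discards dominated cycles, and pairs off the surplus terms by rerouting paths. This last step has three cases, each with an elementary and a non-elementary subcase.

Two other proofs cover special settings, both without signs.

- Niv, MacCaig and Sergeev [NMS] give a graph-theoretic proof over the max-plus semiring. In their version, either equality holds or the submatrix of the adjugate has at least two optimal permutations.
- Shitov [Sh] gave an earlier, short proof of the identity summed over all principal minors, for nonsingular supertropical matrices. This settled a conjecture of Niv [N, Conjecture 6.2]. He compares monomials with the classical identity, and uses the uniqueness of the dominant permutation to discard repeated monomials.

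### What is new

We prove the following statement, which has no hypothesis on $S$ or $A$ beyond the notation above.

**Theorem.** *Let $S$ be a commutative semiring, let $\varepsilon\in S$ satisfy $\varepsilon^2=1$, and let $A\in S^{n\times n}$. For all $P,Q\subseteq[n]$ with $|P|=|Q|=m\ge1$,*
$$\det C[P,Q]\;\succeq\;d^{\,m-1}\,\Delta(P,Q).\tag{1}$$
*Consequently (J) holds for every nonsingular $A$ over every such semiring.*

To my knowledge, both this generality and the proof are new. The ingredients are familiar ones:

- The quadratic relation in Lemma 2 is, over a ring, a classical Plücker-type relation.
- The counting argument in Lemma 2 is the *strong transfer principle* [AGG, Theorem 3.4], which goes back to Reutenauer and Straubing [RS]. Shitov's comparison of monomials is in the same spirit.
- Lemma 1 rests on the standard idea of superposing two matchings, as in the proofs of quadratic identities by Knuth [K] and Zeilberger [Z].

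For other determinantal identities over commutative semirings, see [PH, AGG].

It is remarked in [AGN] that the transfer principle would give only weaker identities. Indeed, it cannot be applied directly to (1), whose right side contains cancelling terms (Section 3). Our observation is that it can be applied to **one factor of $d$ at a time**. Everything we use is proved below, except the textbook properties of determinants over a ring.

## 2. The proof

Let $X=(x_{ij})$ be an $n\times n$ matrix of commuting indeterminates over $\mathbb Z$.

**Lemma 1.** *When $\det X\cdot\det X[I,J]$ is expanded term by term, no monomial occurs with both signs.*

*Proof.* The terms are indexed by pairs $(\sigma,\tau)$, where $\sigma$ is a permutation of $[n]$ and $\tau:I\to J$ is a bijection. Suppose that $(\sigma,\tau)$ and $(\sigma',\tau')$ give the same monomial, and let $K=\{r:\sigma(r)\ne\sigma'(r)\}$. The monomial has two factors from each row in $I$ and one from each other row. Comparing these row by row gives $K\subseteq I$ and
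$$\sigma'=\tau,\ \ \tau'=\sigma\quad\text{on }K,\qquad\qquad\sigma'=\sigma,\ \ \tau'=\tau\quad\text{outside }K.$$
So the permutations $\sigma^{-1}\sigma'$ of $[n]$ and $(\tau')^{-1}\tau$ of $I$ fix every point outside $K$. Hence they permute $K$, and there both equal $(\sigma|_K)^{-1}\circ\tau|_K$. They therefore have the same sign, which means that $\operatorname{sgn}\sigma\operatorname{sgn}\tau=\operatorname{sgn}\sigma'\operatorname{sgn}\tau'$. ∎

**Lemma 2.** *Let $|P|=|Q|=m\geq 1$, $p=\min P$ and $Q=\{q_1<\dots<q_m\}$. For every $A\in S^{n\times n}$,*
$$\sum_{t=1}^m\varepsilon^{t-1}\,\Delta(p,q_t)\,\Delta(P\setminus p,\,Q\setminus q_t)\;\succeq\;d\,\Delta(P,Q).\tag{2}$$

*Proof.* First take $A=X$ over $\mathbb Z[x_{ij}]$, with $\varepsilon=-1$. We show that (2) is then an equality. Let $X_j$ be the $j$th column of $X$, and let $e_p$ be the $p$th unit vector. The $p$th column of the identity $X\operatorname{adj}X=d\cdot\mathrm{Id}$ reads
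$$\sum_{j=1}^n(-1)^{p+j}\Delta(p,j)\,X_j=d\,e_p.\tag{3}$$
For a column vector $v$, let $f(v)$ be the determinant whose columns are $v$ followed by the $X_j$ with $j\notin Q$, all restricted to the rows $P^c\cup\{p\}$. Then $f$ is linear, and $f(X_j)=0$ for $j\notin Q$. Exactly $p-1$ elements of $P^c$ precede $p$, and exactly $q_t-t$ elements of $Q^c$ precede $q_t$. Therefore
$$f(e_p)=(-1)^{p-1}\Delta(P,Q),\qquad f(X_{q_t})=(-1)^{q_t-t}\Delta(P\setminus p,\,Q\setminus q_t).$$
Applying $(-1)^{p-1}f$ to (3) gives (2) with equality.

Now expand both sides of this equality term by term, without cancelling. Say that a monomial $\mu$ occurs on the left $\ell_+$ times with sign $+$ and $\ell_-$ times with sign $-$. Define $r_+$ and $r_-$ likewise for the right side. Since $\ell_+-\ell_-=r_+-r_-$, we may put
$$c_\mu=\ell_+-r_+=\ell_--r_-.$$
By Lemma 1, one of $r_+,r_-$ is zero, so $c_\mu\ge0$. Thus the left expansion consists of the right expansion together with $c_\mu$ pairs $+\mu,-\mu$ for each $\mu$.

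Because $\varepsilon^2=1$, the two sides of (2) over $S$ are obtained from these expansions by replacing $x_{ij}$ with $a_{ij}$ and each minus sign with $\varepsilon$. So the left side equals the right side plus $(1+\varepsilon)\sum_\mu c_\mu\,\mu(A)$. ∎

**Proof of the Theorem.** We prove (1) by induction on $m$. For $m=1$ it is the definition of $C$. For $m\ge2$, expand along the first row, and apply the induction hypothesis and then Lemma 2:
$$\begin{aligned}
\det C[P,Q]&=\sum_{t=1}^m\varepsilon^{t-1}\Delta(p,q_t)\,\det C[P\setminus p,\,Q\setminus q_t]\\
&\succeq d^{\,m-2}\sum_{t=1}^m\varepsilon^{t-1}\Delta(p,q_t)\,\Delta(P\setminus p,\,Q\setminus q_t)\\
&\succeq d^{\,m-1}\Delta(P,Q).
\end{aligned}$$

It remains to translate (1) into (J). Let $d$ be invertible and put $m=n-k$. If $m=0$, all three expressions in (J) equal $d$, so assume $m\ge1$.

By definition, $DA^\nabla D=d^{-1}C^{\mathsf T}$. The entry of $A^{\wedge(n-1)}$ at $(\{i\}^c,\{j\}^c)$ is $C_{ij}$, so $A^{\wedge(n-1)}$ is $C$ with its rows and columns both in reverse order. Hence the first two expressions in (J) both equal $d^{\,1-m}\det C[I^c,J^c]$. By (1),
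$$d^{\,1-m}\det C[I^c,J^c]\;\succeq\;\Delta(I^c,J^c)=A^{\wedge k}_{I,J}.\qquad∎$$

## 3. Remarks

These remarks are not needed for the proof.

**Why one factor at a time.** Lemma 1 fails for three factors. For $n=m=4$, the right side of (1) for the generic matrix is $(\det X)^3$. The monomial $x_{44}^3\prod_{i,j\le3}x_{ij}$ arises with sign $+$ from the three even permutations of $\{1,2,3\}$, and with sign $-$ from the three odd ones. So the hypothesis of the strong transfer principle fails for (1). The induction avoids this because it never expands the factor $d^{\,m-2}$.

**The surplus is necessary.** For $n=3$ and $P=Q=\{1,2\}$, direct expansion gives
$$\det C[P,Q]=d\,a_{33}+(1+\varepsilon)\,a_{13}a_{23}a_{31}a_{32}.$$
So $\succeq$ cannot be replaced by equality in general.

**Niv's conjecture.** Since $\operatorname{adj}A=DC^{\mathsf T}D$ and $\varepsilon^2=1$, the matrices $\operatorname{adj}A$ and $C$ have the same principal minors. Summing (1) over $P=Q$ gives
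$$\operatorname{tr}\bigl((\operatorname{adj}A)^{\wedge m}\bigr)\;\succeq\;d^{\,m-1}\operatorname{tr}\bigl(A^{\wedge(n-m)}\bigr)\qquad(1\le m\le n).$$
This extends the theorem of [Sh], and the trace identity in [AGN, Corollary 3.3], to all square matrices over all commutative semirings with a symmetry.

**The max-plus alternative of [NMS].** Over the max-plus semiring, (1) is an inequality between permanents. It is an equality if the left side is $-\infty$. Suppose instead that the left side is finite and that $C[P,Q]$ has a unique optimal permutation.

Perturb the finite entries of $A$ slightly, so that they become linearly independent over $\mathbb Q$. The optimal permutation of $C[P,Q]$ stays unique. Now view the perturbed matrix over the supertropical semiring, with its finite entries tangible (non-ghost). Every finite entry of $C$ is then tangible, and hence so is $\det C[P,Q]$. A tangible element surpasses only itself, so equality holds in (1). Letting the perturbation tend to zero gives equality for $A$.
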